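\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sp}{\mathbb{S}^{N-1}}
\newcommand{\HH}{\mathcal{H}}
\title{A short proof of long-range order for the Villain $O(N)$ model on the torus of dimension $d\geq3$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Han recently showed that the $O(N)$ model whose interaction is the heat kernel on the sphere has long-range order at low temperature on tori of dimension $d\geq3$. We give a short proof, which treats all $N\geq2$ and all side lengths together and yields $\E\langle\sigma_z,\sigma_w\rangle\geq1-3d(e^{(N-1)/\beta}-1)$ for every pair of sites. We use the heat kernel as an inner product. The main estimate then follows from $2(f,g)\leq\|f\|^2+\|g\|^2$ and a one-spin commutator, which is computed from Euler's identity for homogeneous polynomials. The proof needs no explicit spherical harmonics, special functions or trace formulas.
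\end{abstract}

\section{Introduction}

Let $\T_L^d=(\mathbb{Z}/L\mathbb{Z})^d$, let $N\geq2$, and let $K$ be a positive symmetric kernel on the unit sphere $\Sp\subset\mathbb{R}^N$. An $O(N)$ model assigns a spin $\sigma_z\in\Sp$ to each site, with law
\begin{equation}\label{model}
\mathbb{P}(d\sigma)\propto\prod_{z\in\T_L^d}\prod_{n=1}^dK(\sigma_z,\sigma_{z+e_n})\prod_{z\in\T_L^d}d\sigma_z .
\end{equation}
Here $d\sigma_z$ is the uniform probability measure on the sphere. The model has \emph{long-range order} if the average of $\E\langle\sigma_z,\sigma_w\rangle$ over $z,w$ is bounded below by a positive constant independent of $L$.

For $K(x,y)=e^{\beta\langle x,y\rangle}$, $d\geq3$ and large $\beta$, long-range order is a theorem of Fr\"ohlich, Simon and Spencer \cite{FSS}. They deduced it from an infrared bound, that is, a bound of order $L^d/(\beta|k|^2)$ on the second moment of the Fourier mode
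\[
\hat\sigma(k):=\sum_{z\in\T_L^d}e^{ik\cdot z}\sigma_z\in\mathbb{C}^N,\qquad k\in\tfrac{2\pi}{L}\mathbb{Z}^d .
\]
Their argument uses the fact that this kernel is, up to a constant, the restriction of a Gaussian kernel on $\mathbb{R}^N$. The kernel studied here is not of that form.

\begin{defn}
Let $\Delta$ be the Laplace--Beltrami operator of $\Sp$, and let $h_\beta$ be the integral kernel of $T:=e^{\Delta/(2\beta)}$. The \emph{Villain $O(N)$ model} at inverse temperature $\beta>0$ is \eqref{model} with $K=h_\beta$.
\end{defn}

The case $N=2$ is the model of Villain \cite{Villain}. With an abelian symmetry there are other routes to long-range order, such as duality \cite{FS} or, for the XY model, the Nishimori line \cite{GS}. For $N\geq3$, long-range order of the Villain $O(N)$ model was established by Han \cite{Han}, and we know of no other proof. Han combines the transfer matrix argument from the appendix of \cite{FSS} with a long computation in an explicit basis of spherical harmonics. The aim of this note is to obtain the theorem without either ingredient.

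\section{Main results}

\begin{thm}\label{main}
Let $N\geq2$, $d\geq3$, $L\geq2$ and $\beta>0$, and put $M:=e^{(N-1)/\beta}-1$. The Villain $O(N)$ model satisfies the infrared bound
\begin{equation}\label{IR}
(1-\cos k_n)\,\E|\hat\sigma(k)|^2\leq ML^d\qquad\text{for all }k\in\tfrac{2\pi}{L}\mathbb{Z}^d\text{ and }1\leq n\leq d,
\end{equation}
and
\begin{equation}\label{LRO}
\E\langle\sigma_z,\sigma_w\rangle\geq1-3dM\qquad\text{for all }z,w\in\T_L^d .
\end{equation}
In particular, if $0<c<1$ and $\beta\geq(N-1)/\log(1+\frac{1-c}{3d})$, then for every $L\geq2$,
\[
\frac{1}{|\T_L^d|^2}\sum_{z,w}\E\langle\sigma_z,\sigma_w\rangle\geq c .
\]
\end{thm}

The last statement gives Theorems 2.3 ($N=2$) and 2.4 ($N\geq3$) of \cite{Han}. The proof uses only the following standard facts about the sphere.
\begin{enumerate}
\item The kernel $h_\beta$ is continuous, positive and symmetric, and $h_\beta(x,y)=\int h_{2\beta}(x,m)h_{2\beta}(m,y)\,dm$.
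\item Let $\HH_l$ consist of the restrictions to $\Sp$ of the real harmonic polynomials that are homogeneous of degree $l$. The space $\mathcal{P}$ of real polynomial functions on $\Sp$ is the $L^2$-orthogonal direct sum of the $\HH_l$, and $\Delta=-l(l+N-2)$ on $\HH_l$ \cite[Chapter 1]{DX}.
\end{enumerate}

Han also extends the theorem to other kernels and other single-spin measures. The present proof covers these extensions as well.

\begin{thm}\label{general}
Let $N\geq2$, $d\geq3$ and $L\geq2$. Let $K(x,y)=K_0(\langle x,y\rangle)$ be continuous and positive, with eigenvalue $q_l>0$ on $\HH_l$ for each $l\geq0$, and suppose that
\[
\Big|\log\frac{q_1}{q_0}\Big|\leq\varepsilon,\qquad\Big|\log\frac{q_l^2}{q_{l-1}q_{l+1}}\Big|\leq\varepsilon\quad(l\geq1).
\]
In \eqref{model}, replace $d\sigma_z$ by $\mu(d\sigma_z)$, where $\mu$ is any nonzero finite positive Borel measure on $\Sp$. Then \eqref{IR} and \eqref{LRO} hold with $M=e^{N\varepsilon}-1$.
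\end{thm}

We do not discuss Theorems 2.1 and 2.2 of \cite{Han}, which concern potentials on $\mathbb{R}$.

Several ideas below come from earlier work. The reduction to the increment between two adjacent layers is from \cite{FSS}. The form of the bound on this increment, including the constant $M$, is Han's. So are the ideas of summing over the spin coordinates and of comparing with the nearest-neighbour correlation, and the numerical inequality in Lemma \ref{one} is equivalent to one in \cite[Section 6]{Han}. Lemma \ref{refl} is a standard use of reflection positivity \cite{Biskup}; for midpoints of edges in the Villain model, see \cite{DF}. Up to conjugation by $T^{1/2}$, the operators $x^\nu$ and $T^{-1}x^\nu T$ of Section \ref{sphere} are the annihilation operators of Kowalski--Rembieli\'nski \cite{KR} and Hall--Mitchell \cite{HM} and their adjoints.

The simplification lies in how the increment is bounded. In \cite{Han} the squared increment is expanded in a Gegenbauer basis, the terms are regrouped by shift operators until a non-positive part appears, and the remainder is evaluated with the addition theorem and a three-term recurrence. Here the non-positive part is the square discarded in $2(f,g)\leq\|f\|^2+\|g\|^2$. The terms involving two different sites vanish because operators in different variables commute, and the remainder follows from Euler's identity. Only polynomials occur, so there are no series to justify. In addition, the spectral analysis of the transfer matrix is replaced by the remark that certain covariances have one sign and sum to zero. Even and odd $L$ are treated alike.

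Section \ref{layers} reduces Theorem \ref{main} to the bound on one increment, and Section \ref{sphere} proves that bound. Section \ref{other}, which is not needed for Theorem \ref{main}, proves Theorem \ref{general}.

\medskip
\noindent\textbf{Statement of AI use.} The proofs and the text of this note were produced by an AI model.

\section{Reflections, Infrared Bound and Long-range Order}\label{layers}

Write sites as $z=(j,p)$ with $j\in\mathbb{Z}/L\mathbb{Z}$ and $p\in\T_L^{d-1}$. The $j$-th \emph{layer} is $X_j:=(\sigma_{(j,p)})_p$, an element of $\Omega:=(\Sp)^{\T_L^{d-1}}$. For $x,y\in\Omega$, let $H_\beta(x,y):=\prod_ph_\beta(x_p,y_p)$, and let $W(x)$ be the product of the interactions inside a layer. The layers have joint density proportional to $\prod_jW(X_j)H_\beta(X_j,X_{j+1})$.

Given complex coefficients $(a_p)$, set
\[
F(x):=\sum_pa_px_p\in\mathbb{C}^N,\qquad D_j:=F(X_{j+1})-F(X_j),\qquad c_j:=\E\big[D_j\cdot\overline{D_0}\big].
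\]

\begin{lem}\label{refl}
\textup{(i)} For $1\leq j\leq L-1$, the number $c_j$ is real and $c_j\leq0$.

\textup{(ii)} The law of $(X_0,X_1)$ is a mixture of laws with densities of the form $u(x)H_\beta(x,y)u(y)$, where $u:\Omega\to\mathbb{R}$ is continuous.
\end{lem}

For $L=2$, formula \eqref{model} counts each pair of neighbours twice, as does \cite[Lemma 3.1]{Han}. If each pair is counted once instead, the lemma is immediate: $D_1=-D_0$, and the density is proportional to $W(x)H_\beta(x,y)W(y)$. The rest of the proof applies to both conventions.

\begin{proof}[Proof of Lemma \ref{refl}]
By the semigroup property we can insert a new layer halfway between any two consecutive ones, without changing the law of the original layers. This gives a family $(X_s)$, indexed by the cycle $\frac12\mathbb{Z}/L\mathbb{Z}$, with density proportional to
\[
\prod_{j\in\mathbb{Z}/L\mathbb{Z}}W(X_j)\prod_{s\in\frac12\mathbb{Z}/L\mathbb{Z}}H_{2\beta}(X_s,X_{s+1/2}).
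\]
Only neighbours on the cycle interact. For each integer $n$, the density is invariant under the reflection $s\mapsto n-s$, whose fixed points are $n/2$ and $(n+L)/2$.

(i) Take $n=j+1$ and condition on the two fixed layers. The two arcs between them are then independent, and the reflection maps the law of one to the law of the other. Since $n/2\leq j<j+1\leq(n+L)/2$, the increment $D_j$ depends only on one arc and its endpoints. Its mirror image is $F(X_0)-F(X_1)=-D_0$. So $D_j$ and $-D_0$ are conditionally independent with the same law, and
\[
-c_j=\E\,\big|\E[D_j\mid X_{n/2},X_{(n+L)/2}]\big|^2\geq0 .
\]

(ii) Take $n=1$, condition on $X_{(L+1)/2}$, and integrate out all other layers except $X_0=x$ and $X_1=y$. The layer $X_{1/2}$ contributes $H_\beta(x,y)$. The arc from $1$ to $(L+1)/2$, including the factor $W(y)$, contributes a continuous function $u(y)$. Its mirror image contributes $u(x)$. Absorb the normalizing constant into $u$.
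\end{proof}

Part (i) already reduces the theorem to an estimate on a single increment.

\begin{lem}\label{reduce}
Let $d\geq3$ and $M\geq0$. Suppose that $\E|D_0|^2\leq ML^{d-1}$ whenever $|a_p|=1$ for all $p$. Then \eqref{IR} and \eqref{LRO} hold.
\end{lem}

\begin{proof}
Write $k=(k_1,k')$ and take $a_p=e^{ik'\cdot p}$. Since $\sum_jD_j=0$, we have $\sum_jc_j=0$. Lemma \ref{refl}(i) therefore gives $\sum_j|c_j|=2c_0\leq2ML^{d-1}$. Now $\sum_je^{ik_1j}D_j=(e^{-ik_1}-1)\hat\sigma(k)$, so by translation invariance
\[
2(1-\cos k_1)\,\E|\hat\sigma(k)|^2=L\sum_je^{ik_1j}c_j\leq L\sum_j|c_j|\leq2ML^d .
\]
The model is invariant under permutations of the axes, so \eqref{IR} follows.

To deduce \eqref{LRO}, write $k=2\pi m/L$ with $m\in\mathbb{Z}^d\cap(-L/2,L/2]^d$. If $\max_n|m_n|=r\geq1$, then \eqref{IR} and $1-\cos(2\pi r/L)\geq8r^2/L^2$ give $\E|\hat\sigma(k)|^2\leq ML^{d+2}/(8r^2)$. The number of such $m$ is at most $2d(3r)^2L^{d-3}$: one coordinate equals $\pm r$, two others take at most $2r+1\leq3r$ values each, and the rest take at most $L$ values each. By Fourier inversion and $|\sigma_z|=1$,
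\begin{align*}
1-\E\langle\sigma_z,\sigma_w\rangle
&=\frac1{L^{2d}}\sum_{m\neq0}\big(1-\cos(k\cdot(z-w))\big)\,\E|\hat\sigma(k)|^2\\
&\leq\frac{2}{L^{2d}}\sum_{1\leq r\leq L/2}18dr^2L^{d-3}\,\frac{ML^{d+2}}{8r^2}\leq\frac{9d}{4}M\leq3dM.\qedhere
\end{align*}
\end{proof}

\section{Long-range Order of the Villain $O(N)$ Model}\label{sphere}

From now until the end of this section, $M=e^{(N-1)/\beta}-1$. It remains to verify the hypothesis of Lemma \ref{reduce}. We begin with one spin.

The operator $T$ acts on $\HH_l$ as the positive number $b_l:=e^{-l(l+N-2)/(2\beta)}$, so it is a bijection of $\mathcal{P}$. We write $x^\nu$ both for the $\nu$-th coordinate of $x\in\Sp$ and for multiplication by it. Define operators on $\mathcal{P}$ by
\[
A^\nu:=T^{-1}x^\nu T,\qquad B:=\sum_{\nu=1}^NA^\nu x^\nu,\qquad C:=\sum_{\nu=1}^Nx^\nu A^\nu .
\]

\begin{lem}\label{one}
The operators $B$ and $C$ act on each $\HH_l$ as positive numbers $B_l$ and $C_l$, and $C_l\leq(1+M)B_l$.
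\end{lem}

\begin{proof}
Regard $v\in\HH_l$ as a harmonic homogeneous polynomial on $\mathbb{R}^N$, and put
\[
v_\nu^-:=\frac{\partial_\nu v}{2l+N-2},\qquad v_\nu^+:=x^\nu v-|x|^2v_\nu^- ,
\]
with $v_\nu^-:=0$ if $l=0$. The polynomial $v_\nu^-$ is harmonic. So is $v_\nu^+$, because $x^\nu v$ and $|x|^2v_\nu^-$ both have Euclidean Laplacian $2\partial_\nu v$. On the sphere we thus have $x^\nu v=v_\nu^++v_\nu^-$ with $v_\nu^\pm\in\HH_{l\pm1}$. Euler's identity $\sum_\nu x^\nu\partial_\nu v=lv$ and the relation $\sum_\nu(x^\nu)^2=1$ give
\[
\sum_\nu x^\nu v_\nu^\pm=\frac{1\pm\kappa}{2}\,v,\qquad\text{where }\kappa:=\frac{N-2}{2l+N-2}\text{ if }l\geq1,\text{ and }\kappa:=1\text{ if }l=0 .
\]
Hence $B$ and $C$ act on $\HH_l$ as
\begin{equation}\label{BC}
B_l=\frac{1+\kappa}{2}\,\frac{b_{l+1}}{b_l}+\frac{1-\kappa}{2}\,\frac{b_{l-1}}{b_l},\qquad
C_l=\frac{1+\kappa}{2}\,\frac{b_l}{b_{l+1}}+\frac{1-\kappa}{2}\,\frac{b_l}{b_{l-1}},
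\end{equation}
where the terms with $b_{l-1}$ vanish if $l=0$.

Let $\gamma:=(2l+N-2)/(2\beta)\geq0$. Then $b_{l\pm1}/b_l=e^{-1/(2\beta)\mp\gamma}$ and $2\kappa\gamma=(N-2)/\beta$. Since $0\leq\kappa\leq1$ and $\tanh$ is concave on $[0,\infty)$, we have $\kappa\tanh\gamma\leq\tanh(\kappa\gamma)$. Therefore
\begin{equation}\label{tanh}
\frac{C_l}{B_l}=e^{1/\beta}\,\frac{1+\kappa\tanh\gamma}{1-\kappa\tanh\gamma}\leq e^{1/\beta}e^{2\kappa\gamma}=1+M .
\end{equation}
\end{proof}

The next lemma is the main step. Its point is that $A^\nu$ is the adjoint of $x^\nu$ for the inner product defined by the heat kernel.

\begin{lem}\label{two}
For every continuous $u:\Omega\to\mathbb{R}$ and all complex coefficients $(a_p)$,
\begin{equation}\label{key}
\iint|F(x)-F(y)|^2\,u(x)H_\beta(x,y)u(y)\,dx\,dy\leq M\sum_p|a_p|^2\iint\langle x_p,y_p\rangle\,u(x)H_\beta(x,y)u(y)\,dx\,dy .
\end{equation}
\end{lem}

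\begin{proof}
Both sides split into the contributions of the real and imaginary parts of $(a_p)$, so we may take the $a_p$ real. By the Stone--Weierstrass theorem we may take $u$ to be a polynomial.

On the real polynomial functions on $\Omega$, consider the form
\[
(f,g):=\iint f(x)H_\beta(x,y)g(y)\,dx\,dy=\int f\cdot\Big(\prod_pT_p\Big)g ,
\]
where a subscript $p$ means that an operator acts in the variable $x_p$. As all $b_l$ are positive, this is an inner product, for which the polynomials are the orthogonal direct sum of the spaces $\bigotimes_p\HH_{l_p}$. Let $\|\cdot\|$ be its norm. Since $T_pA_p^\nu=x_p^\nu T_p$, the adjoint of $x_p^\nu$ is $A_p^\nu$. So the adjoint of multiplication by $F^\nu=\sum_pa_px_p^\nu$ is $G^\nu:=\sum_pa_pA_p^\nu$.

Expanding the square, we find
\begin{align*}
\iint\big(F^\nu(x)-F^\nu(y)\big)^2u(x)H_\beta(x,y)u(y)\,dx\,dy
&=2\big((F^\nu)^2u,u\big)-2\|F^\nu u\|^2\\
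&=2(F^\nu u,G^\nu u)-2\|F^\nu u\|^2\\
&\leq\|G^\nu u\|^2-\|F^\nu u\|^2=\big(u,[F^\nu,G^\nu]u\big).
\end{align*}
Operators acting in different variables commute, so $\sum_\nu[F^\nu,G^\nu]=\sum_pa_p^2(C_p-B_p)$. By Lemma \ref{one}, applied on each of the orthogonal spaces $\bigotimes_p\HH_{l_p}$,
\[
\big(u,(C_p-B_p)u\big)\leq M(u,B_pu)=M\sum_\nu\|x_p^\nu u\|^2=M\iint\langle x_p,y_p\rangle\,u(x)H_\beta(x,y)u(y)\,dx\,dy .
\]
Multiplying by $a_p^2$ and summing over $p$ proves \eqref{key}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $|a_p|=1$ for all $p$. Averaging \eqref{key} over the mixture in Lemma \ref{refl}(ii) gives
\begin{equation}\label{incr}
\E|D_0|^2\leq M\sum_p\E\langle\sigma_{(0,p)},\sigma_{(1,p)}\rangle\leq ML^{d-1}.
\end{equation}
Lemma \ref{reduce} now yields \eqref{IR} and \eqref{LRO}. The condition on $\beta$ in the last statement says that $3dM\leq1-c$.
\end{proof}

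\section{Other Kernels and Single-spin Measures}\label{other}

\begin{proof}[Proof of Theorem \ref{general}]
Let $T$ now be the operator with kernel $K$ with respect to the uniform measure. Replace $b_l$ by $q_l$ and $H_\beta$ by $H(x,y):=\prod_pK(x_p,y_p)$, and put $M=e^{N\varepsilon}-1$. We go through the steps that change.

\medskip
\emph{One spin.} Formula \eqref{BC} still holds. It gives $C_0/B_0=(q_0/q_1)^2\leq e^{2\varepsilon}$. For $l\geq1$, define $\gamma$ by $e^{2\gamma}=q_{l-1}/q_{l+1}$. By induction, $|\log(q_{l+1}/q_l)|\leq(l+1)\varepsilon$ for all $l\geq0$, so $2|\gamma|\leq(2l+1)\varepsilon$. It follows that $2\kappa|\gamma|\leq(N-2)\varepsilon$; for $N=2$ this holds because $\kappa=0$. As in \eqref{tanh},
\[
\frac{C_l}{B_l}=\frac{q_l^2}{q_{l-1}q_{l+1}}\cdot\frac{1+\kappa\tanh\gamma}{1-\kappa\tanh\gamma}\leq e^{\varepsilon}e^{2\kappa|\gamma|}\leq e^{(N-1)\varepsilon}.
\]
Thus Lemma \ref{one} holds with the new $M$.

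\medskip
\emph{Two layers.} The proof of Lemma \ref{two} is unchanged. Moreover, \eqref{key} remains true when $u(x)\,dx$ is replaced by a finite signed measure $\rho$ on $\Omega$. Indeed, smoothing $\rho$ by the heat flow for time $\tau$ gives a continuous density $u_\tau$. The measures $u_\tau(x)u_\tau(y)\,dx\,dy$ converge weakly to $\rho\otimes\rho$ as $\tau\to0$, and the integrands are continuous.

\medskip
\emph{Reflections.} The kernel $H$ is continuous and positive definite on the compact space $\Omega$. By Mercer's theorem, $H(x,y)=\sum_\alpha\phi_\alpha(x)\phi_\alpha(y)$ with real continuous $\phi_\alpha$, and the series converges absolutely and uniformly. We use this expansion in place of the inserted layers. Give each fixed point of the reflection $s\mapsto n-s$ a label. At an integer point, the label is the layer there, with weight $W\,d\mu^{\otimes L^{d-1}}$. At a half-integer point, we expand the factor $H$ joining the two adjacent layers, and the label is $\alpha$, with weight $1$. Let $Z$ be the normalizing constant of the model.

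Take $n=j+1$ with $1\leq j\leq L-1$. For fixed values of the two labels, the integral defining $-Zc_j$ splits into the scalar product of an integral over one arc with its complex conjugate. Hence $c_j\leq0$, which is Lemma \ref{refl}(i).

Next take $n=1$ and use only the label at $(L+1)/2$. As in Lemma \ref{refl}(ii), the law of $(X_0,X_1)$ is a sum or integral, with non-negative weights, of measures $H(x,y)\rho(dx)\rho(dy)$. Here each $\rho$ is a finite signed measure depending on the label. Applying \eqref{key} to each $\rho$ and summing gives \eqref{incr}. The proof of Lemma \ref{reduce} then applies without change.
\end{proof}

\end{document}
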